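\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\title{Capacities and weighted fractional Moser-Trudinger inequalities on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Hyder, the sharp fractional Moser-Trudinger inequality fails once the exponential is multiplied by a weight $f(|u|)$ tending to infinity. We determine the supremum of
$$\int_{\{|u|\geq1\}}f(|u|)e^{\beta|u|^{p'}}d\mu,\qquad u\in C_c^\infty(\Omega),\quad \tau\|u\|_p^p+\|(-\Delta)^{\frac n{2p}}u\|_p^p\leq1,$$
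up to a factor depending only on $n,p,\beta$, for every open set $\Omega\subseteq\R^n$, every Borel measure $\mu$ and every nondecreasing $f$. The answer is an isocapacitary quantity. To prove this we extend Maz'ya's capacitary reduction to one variable from the gradient to critical norms of every order, with no loss in the energy. For Lebesgue measure, the sharp exponent and any Borel weight, the supremum is comparable to $\sup f/\lambda_1$, where $\lambda_1$ is the Poincar\'e constant of $\Omega$.
\end{abstract}

\section{Introduction to the problem}

Let $n\geq1$, $1<p<\infty$ and $p'=\frac p{p-1}$. A function with $\frac np$ derivatives in $L^p(\R^n)$ may be unbounded, but it is locally exponentially integrable. The best exponent was found by Moser \cite{Moser} for one derivative and by Adams \cite{Adams} for any integer number of derivatives. For the fractional Laplacian it is
$$\alpha_{n,p}=\frac{n}{|S^{n-1}|\,c_{n,p}^{p'}},\qquad c_{n,p}=\frac{\Gamma(\frac n{2p'})}{2^{\frac np}\pi^{\frac n2}\Gamma(\frac n{2p})},$$
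as Martinazzi showed. Below, $\tilde H^{\frac np,p}(\Omega)$ consists of the functions in the Bessel potential space $H^{\frac np,p}(\R^n)$ which vanish outside $\Omega$, and $\|\cdot\|_p$ is the norm of $L^p(\R^n)$.

\medskip
\noindent\textbf{Theorem A (\cite{LM})} \emph{Let $\Omega$ be open with $|\Omega|<\infty$. If $u\in\tilde H^{\frac np,p}(\Omega)$ and $\|(-\Delta)^{\frac n{2p}}u\|_{L^p(\Omega)}\leq1$, then $\int_\Omega e^{\alpha_{n,p}|u|^{p'}}dx\leq C_{n,p}|\Omega|$. No uniform bound holds with a larger exponent.}
\medskip

Hyder answered a question of Martinazzi by strengthening the last assertion.

\medskip
\noindent\textbf{Theorem B (\cite[Theorem 1.1]{Hyder})} \emph{Let $\Omega$ be open with $0<|\Omega|<\infty$, and let $f\geq0$ be a Borel function with $f(t)\to\infty$ as $t\to\infty$. Then $\int_\Omega f(|u|)e^{\alpha_{n,p}|u|^{p'}}dx$ is unbounded on the set of $u\in\tilde H^{\frac np,p}(\Omega)$ with $\|u\|_p^p+\|(-\Delta)^{\frac n{2p}}u\|_p^p\leq1$.}
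\medskip

Our purpose is to replace this sufficient condition for divergence by a two-sided estimate of the supremum, with no assumption on the open set or on the measure.

From now on $\Omega\subseteq\R^n$ is any nonempty open set, $\tau\geq0$, and functions are real valued. We set
$$\|u\|^p:=\tau\|u\|_p^p+\|(-\Delta)^{\frac n{2p}}u\|_p^p,$$
so that $\tau=1$ gives the norm of Theorem B. As in \cite{Adams}, all suprema are taken over $u\in C_c^\infty(\Omega)$. For a compact set $K\subset\Omega$ let
$$\cp(K):=\inf\{\|u\|^p:u\in C_c^\infty(\Omega),\ u\geq1\text{ on }K\},\qquad s(K):=\cp(K)^{-\frac1{p-1}}\in(0,\infty].$$
We consider the nonlinearities
\begin{equation}\label{F}
F(t)=f(t)e^{\beta t^{p'}},\qquad\beta>0,\quad f:[1,\infty)\to[0,\infty)\text{ nondecreasing}.
\end{equation}
Given a Borel measure $\mu$ on $\Omega$ we define, with $0\cdot\infty=0$,
$$\cS:=\sup_{\|u\|\leq1}\int_{\{|u|\geq1\}}F(|u|)\,d\mu,\qquad M(t):=\sup\{\mu(K):\cp(K)<t^{-p}\}.$$

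\begin{thm}\label{main}
There is a constant $C=C(n,p)$ such that for every $\Omega$, $\tau$, $\mu$ and every $F$ as in \eqref{F}
$$\sup_{t\geq1}F(t)M(t)\leq\cS\leq C\Big(1+\frac1\beta\Big)\sup_{t\geq1}F(t)M(t).$$
\end{thm}

Thus a nondecreasing weight $f$ is admissible exactly when $f(t)e^{\beta t^{p'}}M(t)$ is bounded. No constant is lost inside $F$ or $M$, so the theorem detects both the best exponent and every correction to it. The restriction to $\{|u|\geq1\}$ does not affect finiteness when $\mu(\Omega)<\infty$. In general it cannot be dropped, see Section \ref{example}.

Sharp exponents for measures with $\mu(B(x,r))\leq Cr^d$ are due to Cianchi \cite{Cianchi} in the first order case. Fontana-Morpurgo \cite{FM1,FM2,FM3} treated higher and fractional orders, and proved sharpness when the reverse bound holds at some point. For general measures on $\R^n$ there are classical criteria, based on the capacitary inequality of Maz'ya, Adams, Dahlberg and Hansson; see \cite[Chapter 7]{AH} and Maz'ya-Preobrazhenskii \cite{MP}. They lose a constant factor in the norm, and with it the value of the exponent. For the gradient, Maz'ya avoided this loss by the following principle, from which he derived a capacitary form of Moser's inequality \cite{Maz1}.

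\medskip
\noindent\textbf{Theorem C (see \cite[proof of Theorem 2]{Maz2})} \emph{Let $\cp_p$ be the capacity in $\Omega$ defined by $\int|\nabla u|^pdx$. For every $u\in C_c^\infty(\Omega)$ there is a nondecreasing, locally absolutely continuous $w$ on $[0,\infty)$ with $w(0)=0$, $\int_0^\infty|w'|^pdr\leq\int_\Omega|\nabla u|^pdx$ and
$$t\leq w\big(\cp_p(\{|u|\geq t\})^{-\frac1{p-1}}\big)\quad\text{for }0<t<\max|u|.$$}

Its proof uses the coarea formula and Lipschitz truncation. For orders above one neither is available, and there is no maximum principle to replace them. Nevertheless the principle holds for all the critical norms, at the cost of a bounded shift in the argument of $w$.

\begin{thm}\label{reduction}
There is a constant $C_0=C_0(n,p)$ with the following property. For every $\Omega$, $\tau$ and $u\in C_c^\infty(\Omega)$ there is a continuous, concave, nondecreasing $w$ on $[0,\infty)$ with $w(0)=0$ such that
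$$\int_0^\infty|w'|^pdr\leq\|u\|^p\qquad\text{and}\qquad\min_Ku\leq w\big(s(K)+C_0\big)$$
for every compact $K\subset\Omega$ of positive capacity.
\end{thm}

One cannot take $C_0=0$ in general (Section \ref{example}). By Fubini's theorem, for measurable $g\geq0$ and continuous nondecreasing $G$ with $G(0)=0$,
\begin{equation}\label{transfer}
\int_0^\infty\Big(\int_{s(\{u\geq t\})+C_0}^\infty g\,dr\Big)dG(t)\leq\int_0^\infty G(w)g\,dr.
\end{equation}
In this way inequalities in one variable yield capacitary inequalities of every order. For instance, Moser's lemma (\cite{Moser}, and \cite[Lemma 1]{Adams} for all $p>1$) states, after scaling, that
\begin{equation}\label{moser}
\beta\int_0^\infty e^{\beta(|w(r)|^{p'}-r)}dr\leq C(p)\qquad\text{if }\beta>0,\ w(0)=0,\ \int_0^\infty|w'|^pdr\leq1.
\end{equation}
Hence on every open set
$$\sup_{\|u\|\leq1}\int_0^\infty\exp\Big(t^{p'}-\cp(\{u\geq t\})^{-\frac1{p-1}}\Big)\,d(t^{p'})\leq C(n,p).$$

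We now return to Lebesgue measure. Here the answer is explicit and $f$ need not be monotone. Let
$$\lambda_1:=\inf\{\|u\|^p:u\in C_c^\infty(\Omega),\ \|u\|_p=1\}\in[0,\infty).$$

\begin{thm}\label{lebesgue}
There is a constant $C=C(n,p)$ such that for every $\Omega$, $\tau$ and every Borel function $f:[1,\infty)\to[0,\infty)$, not identically zero,
$$\frac1C\,\frac{\sup f}{\lambda_1}\leq\sup_{\|u\|\leq1}\int_{\{|u|\geq1\}}f(|u|)e^{\alpha_{n,p}|u|^{p'}}dx\leq C\,\frac{\sup f}{\lambda_1}.$$
\end{thm}

Since $C_c^\infty(\Omega)\subset\tilde H^{\frac np,p}(\Omega)$, the first inequality contains Theorem B. For $f=1$ and $\tau=1$ the finiteness of the supremum was proved in \cite{FM2}. For $f=1$ and $\tau=0$, its equivalence with $\lambda_1>0$ was proved for the gradient by Battaglia-Mancini \cite{BM}, and the question for higher orders was raised in \cite{FM3}.

Finally, when a Hardy inequality holds, only balls have to be tested in Theorem \ref{main}. Put $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$ and extend $\mu$ by zero outside $\Omega$.

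\begin{thm}\label{balls}
Let $\rho:\Omega\to(0,\infty)$ be $1$-Lipschitz, let $F$ be as in \eqref{F}, and set
$$\cB:=\sup_{x\in\Omega,\ t\geq1}F(t)\,\mu\Big(B\big(x,\rho(x)e^{-\alpha_{n,p}t^{p'}/n}\big)\Big).$$
\begin{itemize}
\item[i)] If $\rho\leq d$ and $\tau\rho^n\leq1$, then $\cB\leq C(n,p)\,\cS$.
\item[ii)] If for some $q\in[1,\infty)$ and $H>0$
\begin{equation}\label{hardy}
\int_\Omega|u|^q\rho^{-n}dx\leq H\|u\|^q\quad\text{for all }u\in C_c^\infty(\Omega),
\end{equation}
then $\cS\leq C(n,p,\beta,q,H)\,\cB$.
\end{itemize}
\end{thm}

Both parts apply to $\rho=\min\{d,\tau^{-1/n}\}$ when $\Omega$ is a bounded Lipschitz domain, and when $\Omega=\R^n$ and $\tau>0$. Indeed, \eqref{hardy} then follows from \eqref{gagliardo} in the Appendix and the Sobolev embedding. As an illustration, let $\mu$ have compact support in such a set, with $\sup_x\mu(B(x,r))$ comparable to $r^a|\log r|^{-b}$ for small $r$, where $0<a<n$ and $b\geq0$. Then the best exponent is $\beta=\frac an\alpha_{n,p}$, and at this exponent $\cS<\infty$ if and only if $f(t)=O(t^{bp'})$.

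\section{Potentials and proof of Theorems \ref{main}, \ref{reduction}}

We write
$$\sigma=\frac np,\qquad A=(-\Delta)^{\frac\sigma2},\qquad[u]=\|Au\|_p.$$
The seminorm $[\,\cdot\,]$ is dilation invariant, and $A$ annihilates constants. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$ and $p$. The mean of $u$ over a ball $B$ is $u_B$. We fix
\begin{itemize}
\item an integer $N>\max\{n,p,3p'\}$;
\item a smooth nondecreasing $\Theta$ with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$;
\item a radial $\eta\in C_c^\infty(B_1)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_{1/2}$.
\end{itemize}
The inequality $(a+b)^p\leq a^p+C(a^{p-1}b+b^p)$ for $a,b\geq0$ will be used without comment.

Let $s(K)<\infty$ and $v\in C_c^\infty(\Omega)$. The definition of capacity and Young's inequality give
\begin{equation}\label{young}
\min_Kv\leq s(K)^{\frac1{p'}}\|v\|,\qquad p\min_Kv-\|v\|^p\leq(p-1)s(K).
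\end{equation}
The following notion is a smooth substitute for the nonlinear potential of a measure of mass at most one.

\begin{defn}
Let $0<\e\leq1$. A function $U\in C_c^\infty(\Omega)$ is an $\e$-potential if
\begin{equation}\label{pot}
\|U\|^p\leq\|U-\varphi\|^p+p\|\varphi\|_\infty+\e\quad\text{for every }\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{defn}

If $s=s(K)<\infty$, there is $U\in C_c^\infty(\Omega)$ with
\begin{equation}\label{equil}
\min_KU=s,\qquad\|U\|^p\leq s+\e.
\end{equation}
Such a $U$ is an $\e$-potential, by \eqref{young} applied to $U-\varphi$.

For $a\in\R$ and $D>0$ we define the smooth truncations
$$\chi_{a,D}(t):=\int_0^t\Theta\Big(2-\frac{|r-a|}D\Big)dr,\qquad U_{a,D}:=\chi_{a,D}(U)\in C_c^\infty(\Omega).$$
Thus $\chi_{a,D}'=1$ on $[a-D,a+D]$, $\chi_{a,D}'=0$ outside $(a-2D,a+2D)$, and $|U_{a,D}|\leq\min\{|U|,4D\}$. Nonlocal effects will be measured by
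$$T_Du(x):=\int_{\{y:\,|u(y)-u(x)|\geq D\}}\frac{|u(y)-u(x)|}{|x-y|^{n+\sigma}}dy.$$
Once $U$ is fixed, we put
$$r_\psi:=A(\psi(U))-\psi'(U)AU,\qquad Q(g;E):=\int_E\big(|AU|^{p-1}|g|+|g|^p\big)dx,$$
and $Q(g):=Q(g;\R^n)$.

Theorem \ref{reduction} rests on the next estimate. It is essential that the coefficient of $s(K)$ equals one.

\begin{prop}\label{key}
There is $C_0=C_0(n,p)>0$ such that, if $U$ is an $\e$-potential, $s(K)<\infty$ and $t:=\min_KU>0$, then
$$t\leq s(K)+C_0+C\e t.$$
\end{prop}

\begin{proof}
We use Lemma \ref{layers} (below) with $D=D_0$. Let $a\in\R$ and let $\psi$ be a primitive of $\Theta(\cdot-a)$. We claim that $Q(r_\psi)\leq C$.

By \eqref{L3} it suffices to consider $E=\{|U-a|\leq3D\}$. The function $\tilde\chi=\chi_{a,8D}+a-\chi_{a,8D}(a)$ is the identity on $[a-8D,a+8D]$. Applying Lemma \ref{pointwise} to $\psi-\psi\circ\tilde\chi$ we get
$$|A(\psi(U))|\leq|A(\psi(\tilde\chi(U)))|+CT_DU\quad\text{on }E.$$
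Now $[U_{a,8D}]\leq C$ by \eqref{L1}, so $[\psi(\tilde\chi(U))]\leq C$ by Lemma \ref{chain}. The claim follows from \eqref{L2}.

Next let
$$\chi(y)=\int_0^y\big(\Theta(r+1)-\Theta(r-t)\big)dr,\qquad V=\chi(U).$$
Then $0\leq\chi'\leq1$, $\|V\|_\infty\leq t+1$ and $V\geq t$ on $K$. Since $r_\psi$ is linear in $\psi$, the claim gives $Q(r_\chi)\leq C$, uniformly in $t$. With $\theta=\chi'(U)$ we obtain
$$[V]^p\leq\int\theta^p|AU|^pdx+C,\qquad[U-\e V]^p\leq\int(1-\e\theta)^p|AU|^pdx+C\e.$$
Put $\gamma=1-(1-\e)^p\leq p\e$. By convexity,
$$(1-\e y)^p\leq1-\gamma y\leq1-\gamma y^p\quad\text{for }0\leq y\leq1.$$
We use this with $y=\theta$, and for the $L^p$ term with $y=V/U$ on $\{U\neq0\}$. The result is
$$\|U-\e V\|^p\leq\|U\|^p-\gamma\|V\|^p+C\e.$$
Taking $\varphi=\e V$ in \eqref{pot} we find $\gamma\|V\|^p\leq p\e(t+C)$. Since $p\e/\gamma\leq1+C\e$, this gives $\|V\|^p\leq t+C+C\e t$. Finally, by \eqref{young},
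$$(p-1)s(K)\geq pt-\|V\|^p\geq(p-1)t-C-C\e t.\qedhere$$
\end{proof}

Estimate \eqref{L1} in the next lemma is the counterpart of the energy bound for truncations in second order equations with measure data, cf.\ \cite{BG}. Here truncation produces errors, and we control them by descending from wide layers to narrow ones.

\begin{lem}\label{layers}
There is $D_0=D_0(n,p)\geq1$ such that for every $\e$-potential $U$, every $a\in\R$ and every $D\geq D_0$
\begin{gather}
\|U_{a,D}\|^p\leq(4p+2)D,\label{L1}\\
\|T_DU\|_{L^p(\{|U-a|\leq6D\})}\leq CD^{-2},\qquad\int_{\{|U-a|\leq6D\}}|AU|^pdx\leq CD.\label{L2}
\end{gather}
Moreover, if $\psi$ is smooth, $|\psi'|\leq1$ and $\psi''=0$ outside $[a-2D,a+2D]$, then
\begin{equation}\label{L3}
Q\big(r_\psi;\{|U-a|>3D\}\big)\leq C.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{chain}, $\|U_{a,D}\|\leq C\|U\|$ whenever $D\geq[U]$. So \eqref{L1} holds for all $a$ if $D$ is large enough, depending on $U$. It therefore suffices to prove \eqref{L1}--\eqref{L3} for a given $D\geq D_0$ under the assumption
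\begin{equation}\label{ind}
\|U_{a,R}\|^p\leq(4p+2)R\quad\text{for all }R\geq2D.
\end{equation}
The constants below do not depend on $D_0$.

\medskip\noindent\textbf{Step 1} We prove \eqref{L2}, with any $R\geq D$ in place of $D$.

Let $R_k=2^kR$ and $|U(x)-a|\leq6R$. If $R_k\leq|U(y)-U(x)|<2R_k$, then $U(x)$ and $U(y)$ lie in $[a-8R_k,a+8R_k]$, where $\chi_{a,8R_k}'=1$. Hence
$$T_RU(x)\leq\sum_{k\geq0}T_{R_k}(U_{a,8R_k})(x).$$
By \eqref{tail} and \eqref{ind}, the $L^p$ norm of the sum is at most $C\sum_kR_k^{1-N/p'}\leq CR^{-2}$. At the same points $x$, Lemma \ref{pointwise} gives
\begin{equation}\label{local}
|AU-AU_{a,8R}|\leq CT_RU.
\end{equation}
Together with \eqref{ind}, this proves the second bound in \eqref{L2}.

\medskip\noindent\textbf{Step 2} We prove \eqref{L3}.

Let $R=2^kD$ with $k\geq0$, and let $3R<|U(x)-a|\leq6R$. The function $t\mapsto\psi(t)-\psi'(U(x))t$ is constant on $[U(x)-R,U(x)+R]$. So $|r_\psi(x)|\leq CT_RU(x)$ by Lemma \ref{pointwise}. By Step 1 and H\"older's inequality, these points contribute at most $C(R^{\frac1{p'}-2}+R^{-2p})$ to $Q$. We sum over $k$.

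\medskip\noindent\textbf{Step 3} We prove \eqref{L1}.

Let $\chi=\chi_{a,D}$, $V=\chi(U)$, $\theta=\chi'(U)$ and $W=U_{a,8D}$. For the translate $\psi(t)=\chi(t+a-\chi_{a,8D}(a))$ we have $V=\psi(W)$ and $\theta=\psi'(W)$. By \eqref{ind}, $[W]\leq CD^{\frac1p}\leq D$ if $D_0$ is large. Thus Lemma \ref{chain} gives
$$\|AV-\theta AW\|_p\leq CD^{-\frac12}[W]^{\frac32}\leq CD^{\frac1p-\frac1{2p'}}.$$
By \eqref{local} and \eqref{L2}, the same bound holds for the norm of $r_\chi$ in $L^p(\{|U-a|\leq3D\})$. Using \eqref{L2} and \eqref{L3} we conclude that $Q(r_\chi)\leq CD^{1-\frac1{2p'}}$.

Now $AV=\theta AU+r_\chi$ and $A(U-V)=(1-\theta)AU-r_\chi$. Also $\theta^p+(1-\theta)^p\leq1$ and $|V|+|U-V|=|U|$. Therefore
$$\|V\|^p+\|U-V\|^p\leq\|U\|^p+CD^{1-\frac1{2p'}}.$$
With $\varphi=V$ in \eqref{pot} we get
$$\|V\|^p\leq4pD+1+CD^{1-\frac1{2p'}}\leq(4p+2)D,$$
provided $D_0$ is large enough.
\end{proof}

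\begin{proof}[Proof of Theorem \ref{reduction}]
Let $K_1,\dots,K_J\subset\Omega$ be compact with $s(K_1)<\dots<s(K_J)<\infty$. Put $\ell_j=s(K_j)+C_0$ and $\ell_0=0$. For $b\in[0,\infty)^J$ let $|b|=\sum_jb_j$ and
$$\cE(b):=\sup_{v\in C_c^\infty(\Omega)}\Big(p\sum_jb_j\min_{K_j}v-\|v\|^p\Big).$$
This is finite by \eqref{young}, and homogeneous of degree $p'$ in $b$. We claim that
\begin{equation}\label{remove}
\cE(b)\leq\cE(b-he_j)+ph|b|^{p'-1}\ell_j\quad\text{for }0<h\leq b_j,
\end{equation}
where $e_j$ is the $j$-th unit vector. By homogeneity we may assume $|b|=1$. Let $U$ attain the supremum $\cE(b)$ up to $\e$. Comparison with $U-\varphi$ shows that $U$ is an $\e$-potential. Moreover,
$$\cE(b)-\e\leq\cE(b-he_j)+ph\min_{K_j}U.$$
For small $\e$, Proposition \ref{key} gives $\min_{K_j}U\leq\ell_j/(1-C\e)$. Letting $\e\to0$ we obtain \eqref{remove}.

Set $G_j=\sum_{i\geq j}b_i$ and $G_{J+1}=0$. Using \eqref{remove} we lower $b_1$ to zero in small steps, then $b_2$, and so on. As the step size tends to zero the resulting Riemann sums converge, and we get
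\begin{equation}\label{multi}
\cE(b)\leq\sum_j\ell_j\int_{G_{j+1}}^{G_j}py^{p'-1}dy=(p-1)\sum_j(\ell_j-\ell_{j-1})G_j^{p'}.
\end{equation}

Now fix $u$ and put $t_j=\min_{K_j}u$. Let $w$ be the least concave nondecreasing function with $w(0)=0$ and $w(\ell_j)\geq t_j$ for all $j$. It is piecewise linear and constant after $\ell_J$, and it has corners only at points $\ell_j$ with $w(\ell_j)=t_j$. Choose $b$ so that $G_j=(w')^{p-1}$ on $(\ell_{j-1},\ell_j)$. Then $b_j\geq0$, and $b_j>0$ only at corners. Summation by parts gives
$$\sum_jb_jt_j=\sum_jb_jw(\ell_j)=\sum_j(\ell_j-\ell_{j-1})G_j^{p'}=\int_0^\infty|w'|^pdr=:I.$$
Taking $v=u$ in the definition of $\cE(b)$ and using \eqref{multi}, we find $pI-\|u\|^p\leq(p-1)I$. That is, $I\leq\|u\|^p$.

This proves the theorem for any finite family of compact sets, since among sets of equal capacity only one with the largest $\min_Ku$ matters. The continuous, concave, nondecreasing $w$ with $w(0)=0$ and $\int|w'|^pdr\leq\|u\|^p$ form a compact set under locally uniform convergence. Each $K$ imposes a closed condition on $w$, so some $w$ satisfies all these conditions.
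\end{proof}

As $f$ may grow arbitrarily fast, the shift $C_0$ cannot simply be absorbed in Theorem \ref{main}. We compensate for it by cutting each level set into a bounded number of pieces.

\begin{prop}\label{split}
There are $J_0\in\mathbb N$ and $c_0>0$, depending only on $n$ and $p$, such that every compact $K\subset\Omega$ with $1\leq s(K)<\infty$ is the union of compact sets $K_0,\dots,K_{J_0}$ with $s(K_i)\geq s(K)+c_0$.
\end{prop}

\begin{proof}
Let $s=s(K)$. By \eqref{young}, the convex set $\{v|_K:\|v\|\leq1\}$ does not meet the open convex set $\{g\in C(K):\min g>s^{1/p'}\}$. A functional separating them is positive. So there is a probability measure $\nu$ on $K$ with $\int v\,d\nu\leq s^{1/p'}\|v\|$, and therefore
\begin{equation}\label{nu}
\|v\|^p\geq p\int v\,d\nu-(p-1)s,\qquad v\in C_c^\infty(\Omega).
\end{equation}
The measure $\nu$ has no atoms. Indeed, Lemma \ref{sharp} (below) provides nonnegative functions of arbitrarily small norm which equal one at a given point of $\Omega$.

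Hence we can choose $r>0$ and $x_0$ with
$$\nu(B(x_0,r))>\tfrac12,\qquad\nu(B(x,\tfrac r2))\leq\tfrac12\quad\text{for all }x.$$
Cover $B(x_0,2r)$ by balls $B(x_i,\frac r4)$, $1\leq i\leq J_0=J_0(n)$, and set
$$\eta_0=1-\eta\Big(\frac{\cdot-x_0}{2r}\Big),\qquad\eta_i=\eta\Big(\frac{2(\cdot-x_i)}r\Big)\quad(i\geq1).$$
The sets $K_i=K\cap\{\eta_i=1\}$ cover $K$, and $\int\eta_i\,d\nu\leq\frac12$ for all $i\geq0$.

Take $U$ as in \eqref{equil}, and put $v=\Theta(U/s)$ and $\varphi=\eta_iv$. Then $\varphi\in C_c^\infty(\Omega)$ and $\varphi=\eta_i$ on $K$. We claim that
\begin{equation}\label{Qphi}
Q(A\varphi)+\tau\int\big(|U|^{p-1}\varphi+\varphi^p\big)dx\leq C.
\end{equation}
The second term is bounded because $0\leq\varphi\leq C|U|/s$ and $\|U\|^p\leq2s$. For the first, Lemma \ref{chain} gives $[v]\leq Cs^{-1/p'}$. The function $\varphi$ equals $\zeta v$ or $v-\zeta v$, where $\zeta=\eta((\cdot-x_i)/R)$ for some $R>0$. By Lemma \ref{cutoff}, with $B=B(x_i,R)$,
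$$A\varphi=\pm v_BA\zeta+g,\qquad0\leq v_B\leq1,\qquad\|g\|_p\leq Cs^{-1/p'}.$$
H\"older's inequality gives $Q(g)\leq C$. Furthermore $[\zeta]=[\eta]$, and by \eqref{decay} and Lemma \ref{osc} (below)
$$\int|AU|^{p-1}|A\zeta|dx\leq C\sum_{k\geq0}R^{-\sigma}2^{-k(n+\sigma)}(2^kR)^{\frac np}\leq C.$$
This proves \eqref{Qphi}.

For $0<h\leq1$ and real $a,b$ one has
$$|a+hb|^p+|a-hb|^p\leq2|a|^p+Ch^{\min\{p,2\}}\big(|a|^{p-1}|b|+|b|^p\big).$$
Also $\|U-h\varphi\|^p\geq s-\frac12ph$ by \eqref{nu}. With \eqref{Qphi} we obtain
$$\|U+h\varphi\|^p\leq s+\tfrac12ph+2\e+Ch^{\min\{p,2\}}\leq s+\tfrac34ph,$$
once $h=h(n,p)$ and then $\e$ are chosen small. Since $U+h\varphi\geq s+h$ on $K_i$, \eqref{young} gives $(p-1)s(K_i)\geq(p-1)s+\frac14ph$.
\end{proof}

\begin{lem}\label{osc}
Let $U$ be an $\e$-potential, $B\subset\R^n$ a ball and $a$ a median of $U$ on $B$. Then
$$\int_B|U-a|dx\leq C|B|,\qquad\int_B|AU|^{p-1}dx\leq C|B|^{\frac1p}.$$
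\end{lem}

\begin{proof}
Let $D\geq D_0$. If $x\in B$ and $|U(x)-a|\geq D$, then $|U_{a,D}(x)-U_{a,D}(y)|\geq D$ for all $y$ in at least half of $B$. By \eqref{gagliardo} and \eqref{L1},
$$|B\cap\{|U-a|\geq D\}|\leq C|B|D^{-N}[U_{a,D}]^N\leq C|B|D^{-N/p'}.$$
This gives the first bound. By \eqref{L2} and H\"older's inequality, the set $\{|U-a|\leq D_0\}$ contributes at most $C|B|^{1/p}$ to the second integral, and $\{D<|U-a|\leq2D\}$ contributes at most $CD^{1/p'}(|B|D^{-N/p'})^{1/p}$. As $N>p$, we can sum over $D=2^kD_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\cp(K)<t^{-p}$, there is $u$ with $\|u\|\leq1$ and $u\geq t$ on $K$. This proves the first inequality.

For the second, assume that $\cC:=\sup_{t\geq1}F(t)M(t)<\infty$. Condition \eqref{F} persists when $\beta$ is decreased and $f$ is changed accordingly, so we may assume $\beta\leq1$. Write $F_*(r)=F(r^{1/p'})$. Then
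\begin{equation}\label{growth}
F_*(r)\leq e^{-\beta(r'-r)}F_*(r')\quad\text{for }1\leq r\leq r'.
\end{equation}
Let $\|u\|\leq1$. For integers $k\geq1$ set $E_k=\{u\geq k^{1/p'}\}$ and $s_k=s(E_k)\geq k$. We have
$$\int_{\{u\geq1\}}F(u)\,d\mu\leq\sum_{k\geq1}F_*(k+1)\mu(E_k).$$
If $s_k=\infty$, then $F_*(r')\mu(E_k)\leq\cC$ for all $r'$, and the $k$-th term vanishes by \eqref{growth}. Otherwise, a bounded number of applications of Proposition \ref{split} covers $E_k$ by at most $C$ compact sets $K$ with $s(K)>s_k+1$. Each of them satisfies $F_*(s_k+1)\mu(K)\leq\cC$. By \eqref{growth},
$$F_*(k+1)\mu(E_k)\leq C\,\cC\,e^{\beta(k-s_k)}.$$

Let $w$ be given by Theorem \ref{reduction}. If $s_k+C_0\leq r$, then $k\leq w(r)^{p'}$. Hence, by \eqref{moser},
\begin{align*}
\sum_ke^{\beta(k-s_k)}&=e^{\beta C_0}\int_0^\infty\beta e^{-\beta r}\sum_{k:\,s_k+C_0\leq r}e^{\beta k}\,dr\\
&\leq\frac{e^{\beta C_0}}{1-e^{-\beta}}\,\beta\int_0^\infty e^{\beta(w^{p'}-r)}dr\leq\frac C\beta.
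\end{align*}
The same argument applies to $-u$, and the theorem follows.
\end{proof}

\section{Moser functions and proof of Theorems \ref{lebesgue}, \ref{balls}}

Throughout this section
$$\kappa=\frac n{\alpha_{n,p}}=|S^{n-1}|c_{n,p}^{p'},\qquad\delta=\frac12\min\Big\{1,\frac np,\frac n{p'}\Big\},\qquad\omega(r)=\min\{r,r^{-1}\}^\delta.$$
As Moser functions we take the superpositions
$$m_L(x):=\int_0^L\eta(e^rx)\,dr,\qquad L>0.$$
They belong to $C_c^\infty(B_1)$, satisfy $0\leq m_L\leq\log^+\frac1{|x|}$, and equal $L$ on $B(0,\frac12e^{-L})$. The norm estimate in the next lemma is the analogue for $m_L$ of \cite[Proposition 2.1]{Hyder}.

\begin{lem}\label{sharp}
We have $|Am_L(x)|\leq C|x|^{-\sigma}$ and $[\kappa m_L]^p\leq\kappa L+C$. Moreover, for $u\in C_c^\infty(\R^n)$ and $0<r\leq R$,
\begin{equation}\label{means}
|u_{B(x,r)}-u_{B(x,R)}|\leq\Big(\kappa\log\frac Rr+C\Big)^{\frac1{p'}}[u].
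\end{equation}
\end{lem}

\begin{proof}
For $q>1$ and $b,b'>0$, polar coordinates give
\begin{multline}\label{polar}
\int_{\R^n}\Big(b\,\mathbf 1_{\{r<|y|\leq R\}}+b'\omega\big(\tfrac{|y|}r\big)+b'\omega\big(\tfrac{|y|}R\big)\Big)^q\frac{dy}{|y|^n}\\
\leq|S^{n-1}|b^q\log\frac Rr+C(n,p,q,b,b').
\end{multline}
Recall that $u=k*Au$, where $k(y)=c_{n,p}|y|^{-n/p'}$ is the Riesz kernel.

Let $I(r)=\int_0^rt^{\sigma-1}A\eta(te_1)\,dt$. From $\eta(0)=1$ we get $I(\infty)=(c_{n,p}|S^{n-1}|)^{-1}$. By \eqref{decay}, $|I(r)-I(\infty)\mathbf 1_{\{r>1\}}|\leq C\omega(r)$. Now
$$Am_L(x)=|x|^{-\sigma}\big(I(e^L|x|)-I(|x|)\big),\qquad|S^{n-1}|I(\infty)^p=\kappa^{1-p}.$$
This gives the pointwise bound, and the norm bound follows from \eqref{polar} with $q=p$.

Next let $k_r(y)$ be the mean of $k$ over $B(y,r)$. Then
$$|k_r(y)-k(y)\mathbf 1_{\{|y|>r\}}|\leq C|y|^{-n/p'}\omega(|y|/r).$$
The left side of \eqref{means} is $|(k_r-k_R)*Au(x)|$. We conclude by H\"older's inequality and \eqref{polar} with $q=p'$.
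\end{proof}

We shall normalize test functions by the following consequence of the inequality $a^{p-1}(a+pb)\leq(a+b)^p$, $a,b\geq0$:
\begin{equation}\label{normal}
\text{if }\ \|V\|^p\leq\kappa L+C_1\ \text{ and }\ \kappa L=t^{p'}+\frac{C_1}{p-1},\ \text{ then }\ \Big\|\frac{tV}{\kappa L}\Big\|\leq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{balls}]
$i)$ Let $y\in\Omega$ and $t\geq1$. The function $V=\kappa m_L((\cdot-y)/\rho(y))$ belongs to $C_c^\infty(\Omega)$, and $\|V\|^p\leq\kappa L+C$ for every $L$. By \eqref{normal},
$$F(t)\,\mu\big(B(y,c\rho(y)e^{-t^{p'}/\kappa})\big)\leq\cS.$$
The ball $B(x,\rho(x)e^{-t^{p'}/\kappa})$ lies in $\Omega$, and $\rho\geq(1-e^{-1/\kappa})\rho(x)$ on it. So it is covered by at most $C$ of the balls above.

$ii)$ Here the constants may also depend on $\beta$, $q$ and $H$. By Theorem \ref{main} we must show that $F(t)\mu(K)\leq C\cB$ whenever $t\geq1$, $K\neq\emptyset$ and $\cp(K)<t^{-p}$. There is $u$ with $\|u\|\leq1$ and $u>t$ on $K$, and we replace $K$ by $\{u\geq t\}$. This set has positive measure, hence positive capacity by \eqref{hardy}. So $t^{p'}\leq s:=s(K)<\infty$.

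We shall cover $K$ by balls, in the spirit of Cartan's lemma. Take $U$ as in \eqref{equil} with $\e=1$, and write $B_x(\ell)=B(x,\frac1{10}e^{-\ell}\rho(x))$ for $x\in K$ and $\ell\geq0$.

Let $a$ be a median of $U$ on $B_x(0)$. If $|a|\geq D_0$, then $|U_{0,|a|}|\geq|a|$ on half of this ball, and \eqref{hardy} and \eqref{L1} give $|a|\leq C|a|^{1/p}$. Thus $|a|\leq C$ in all cases. By Lemma \ref{osc}, \eqref{means} and Young's inequality, every median of $U$ on $B_x(\ell)$ is at most
$$(\kappa\ell+C)^{\frac1{p'}}(s+1)^{\frac1p}+C\leq s-\frac{s-\kappa\ell}{p'}+C_2.$$
Put $j=p'(C_2+4D_0)$. We define $\ell$ and $W$ according to the size of $s$.

\noindent\textbf{Case 1.} If $s\geq j$, let $\kappa\ell=s-j$ and $W=U_{s-2D_0,D_0}$. Each $x\in K$ is a maximum point of $W$. On half of $B_x(\ell)$ we have $U\leq s-4D_0$, and so $W\leq W(x)-2D_0$. Therefore
\begin{equation}\label{jump}
W(x)-W_{B_x(\ell)}\geq1.
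\end{equation}

\noindent\textbf{Case 2.} If $s<j$, let $\ell=0$ and $W=2U$. Since $W\geq2$ on $K$, each $x\in K$ satisfies either \eqref{jump} or $W_{B_x(0)}\geq1$.

In both cases $\|W\|\leq C$ and $0\leq s-\kappa\ell\leq j$. For a ball $B$ set
$$E(B)=\int_B\int_B\frac{|W(y)-W(z)|^N}{|y-z|^{2n}}dydz+\int_{B\cap\Omega}|W|^q\rho^{-n}dy.$$
By \eqref{gagliardo} and \eqref{hardy}, the sum of $E(B)$ over disjoint balls is at most $C$. The means of $W$ over $B_x(\ell+k)$ and $B_x(\ell+k+1)$ differ by at most $CE(B_x(\ell+k))^{1/N}$. Also, $W_{B_x(0)}\geq1$ implies $E(B_x(0))\geq c$. Hence for every $x\in K$ there is an integer $k\geq0$ with
$$E(B_x(\ell+k))\geq c(1+k)^{-2N}.$$

By Vitali's covering lemma, the points corresponding to a given $k$ are covered by at most $C(1+k)^{2N}$ balls $5B_x(\ell+k)$. On the part of $K$ in such a ball we have $\rho\geq\frac12\rho(x)$. That part is therefore covered by at most $C$ balls $B(y,\rho(y)e^{-(s+\kappa k)/\kappa})$ with $y\in K$. By \eqref{growth} and the definition of $\cB$,
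$$F(t)\mu(K)\leq C\sum_{k\geq0}(1+k)^{2N}e^{-\beta\kappa k}\,\cB\leq C\cB.\qedhere$$
\end{proof}

The set $\Omega$ need not contain a ball of volume comparable to $1/\lambda_1$. For the lower bound in Theorem \ref{lebesgue} we therefore multiply $m_L$ by a function supported in $\Omega$, and choose the centre by averaging over translations. Such averaging was used by Lieb \cite{Lieb} to estimate eigenvalues. For $v,\zeta\in C_c^\infty(\R^n)$ define $P_{v,\zeta}$ by
$$A\big(v\,\zeta(\cdot-a)\big)(x)=v(x)A\zeta(x-a)+P_{v,\zeta}(x,x-a).$$

\begin{lem}\label{leibniz}
If $\zeta=\eta$ or $\zeta=m_L$, then for $z\neq0$
$$\|P_{v,\zeta}(\cdot,z)\|_p\leq C(\|v\|_p+[v])\,|z|^{-\sigma}\omega(|z|).$$
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{P}
\|P_{v,\eta}(\cdot,z)\|_p\leq C\big(\|(-\Delta)^{\frac\delta2}v\|_p+[v]\big)(1+|z|)^{\delta-n-\sigma}.
\end{equation}
For $|z|>2$, Lemma \ref{pointwise} gives
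$$|P_{v,\eta}(x,z)|\leq C\int\frac{|v(x+h)-v(x)|\,\eta(z+h)}{|h|^{n+\sigma}}dh,$$
and we use $\|v(\cdot+h)-v\|_p\leq C|h|^\delta\|(-\Delta)^{\delta/2}v\|_p$.

For $|z|\leq2$, the map $v\mapsto P_{v,\eta}(\cdot,z)$ is the Fourier multiplier with symbol
$$b_z(\xi)=(2\pi)^{-\frac n2}\int\big(|\xi+\xi'|^\sigma-|\xi'|^\sigma\big)\hat\eta(\xi')e^{iz\cdot\xi'}d\xi'.$$
Up to an additive constant, $b_z$ is the convolution of $|\xi|^\sigma$ with a function ranging in a bounded subset of the Schwartz space. Hence $|\partial^\gamma b_z(\xi)|\leq C_\gamma(1+|\xi|)^{\sigma-|\gamma|}$. Since also $b_z(0)=0$, the symbols $b_z\eta|\xi|^{-\delta}$ and $b_z(1-\eta)|\xi|^{-\sigma}$ satisfy Mikhlin's condition uniformly in $z$. This proves \eqref{P}, and with it the case $\zeta=\eta$.

For $\zeta=\eta(e^r\cdot)$ with $r\geq0$, scaling \eqref{P} gives
$$\|P_{v,\zeta}(\cdot,z)\|_p\leq C(\|v\|_p+[v])\,e^{(\sigma-\delta)r}(1+e^r|z|)^{\delta-n-\sigma}.$$
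The integral over $r>0$ of the last two factors is at most $C|z|^{\delta-\sigma}\min\{1,|z|^{-n}\}$. This settles the case $\zeta=m_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lebesgue}]
For the upper bound we may assume $\lambda_1>0$ and $f=1$. We apply Theorem \ref{balls} $ii)$ with $\rho\equiv\lambda_1^{-1/n}$, $q=p$, $H=1$ and $\beta=\alpha_{n,p}$. Then $\cB\leq|B_1|/\lambda_1$, as required.

For the lower bound, fix $t\geq1$ and $\lambda>\lambda_1$. It suffices to show that the supremum is at least $cf(t)/\lambda$. Replacing $\Omega$ by $\lambda^{1/n}\Omega$ and $\tau$ by $\tau/\lambda$, we may assume $\lambda=1$. Then $\tau\leq1$, and some nonzero $v_0\in C_c^\infty(\Omega)$ satisfies $[v_0]\leq\|v_0\|_p$. By Lemma \ref{leibniz},
$$\int_{\R^n}[v_0\eta(\cdot-a)]^pda\leq C\|v_0\|_p^p\leq C\int_{\R^n}\|v_0\eta(\cdot-a)\|_p^p\,da.$$
After translating $\Omega$, we thus find $v_1\in C_c^\infty(\Omega\cap B_1)$ with $\|v_1\|_p=1$ and $[v_1]\leq C$. The Sobolev embedding gives $\|v_1\|_{2p}\leq C$. So for every $c_1>0$
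$$1\leq c_1^p|B_1|+C|\{|v_1|\geq c_1\}|^{\frac12}.$$
Fix $c_1$ small. Changing the sign of $v_1$ if necessary, the set $G=\{v_1\geq c_1\}$ has measure at least $c$. The function $v=\Theta(v_1/c_1)\in C_c^\infty(\Omega\cap B_1)$ satisfies $0\leq v\leq1$ and $v=1$ on $G$, and $[v]\leq C$ by Lemma \ref{chain}.

For $L>0$ and $a\in B_2$ let $V_a=\kappa v\,m_L(\cdot-a)$, and write $P=P_{v,m_L}$. Lemma \ref{sharp} gives $\|V_a\|^p\leq\kappa L+C+Ce(a)$, where
$$e(a)=\int_{\R^n}\Big(|z|^{-\frac n{p'}}|P(a+z,z)|+|P(a+z,z)|^p\Big)dz.$$
By H\"older's inequality in $a$ and Lemma \ref{leibniz},
$$\int_{B_2}e(a)\,da\leq C\int_{\R^n}\omega(|z|)\frac{dz}{|z|^n}\leq C.$$
Let $g(a)\in[0,1]$ be the proportion of $B(a,\frac12e^{-L})$ occupied by $G$. Since $\int_{B_2}g\,da=|G|\geq c$, there is $a\in B_2$ with $g(a)\geq c(1+e(a))$. For this $a$,
$$\|V_a\|^p\leq\kappa L+C_1,\qquad|\{V_a=\kappa L\}|\geq ce^{-nL},$$
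with $C_1$ and $c$ independent of $L$.

We now choose $L$ as in \eqref{normal}. Then $u=tV_a/(\kappa L)$ has $\|u\|\leq1$, and $u=t$ on a set of measure at least $ce^{-\alpha_{n,p}t^{p'}}$. Its integral is therefore at least $cf(t)$.
\end{proof}

\section{An example}\label{example}

One might hope to take $C_0=0$ in Theorem \ref{reduction}, and to include the small values of $u$ in Theorem \ref{main}. Neither is possible for all open sets.

\begin{prop}
Let $n=4$, $p=2$, $\tau=0$ and $F(t)=e^{\alpha_{4,2}t^2}-1$. Write $x=(z,y)\in\R^2\times\R^2$ and set
$$\Omega=\{|x|<\tfrac12,\ z\neq0\},\qquad d\mu=\frac{dx}{|z|^4\log(1/|z|)}.$$
Then $\sup_{t>0}F(t)M(t)<\infty$, but $\sup_{\|u\|\leq1}\int_\Omega F(|u|)d\mu=\infty$. Moreover, the conclusion of Theorem \ref{reduction} with $C_0=0$ is false on $\Omega$.
\end{prop}

\begin{proof}
Hardy's inequality in the variable $z$ and Sobolev's inequality give
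$$\int_\Omega\frac{u^4}{|z|^4}dx\leq C\int_\Omega|\nabla u|^4dx\leq C\|u\|^4.$$
So Theorem \ref{balls} $ii)$ applies with $\rho=|z|$. As $d\mu\leq C\rho^{-4}dx$, we have $\cB<\infty$, and $F(t)M(t)$ is bounded for $t\geq1$.

For $t<1$ it suffices to prove that $\mu(K)\leq C\cp(K)$. Let $u\geq1$ on $K$, and put $E(y)=\int_{\R^2}|\nabla_z^2u(z,y)|^2dz$ and $h(r)=r^2\log\frac1r$. We have $u(0,y)=0$. Hence Fourier inversion in $z$, with the inequalities of Cauchy-Schwarz and Poincar\'e, gives for $|z|<\frac12$
$$u(z,y)^2\leq CE(y)\int_{\R^2}\frac{\min\{1,|z||\xi|\}^2}{(1+|\xi|)^4}d\xi\leq CE(y)h(|z|).$$
On $(0,\frac12)$ we have $(r^3\log\frac1r)^{-1}\leq-C(1/h)'(r)$. The slice of $K$ at $y$ lies in $\{1/h(|z|)\leq CE(y)\}$, so the integral of the density of $\mu$ over it is at most $CE(y)$. Integrating in $y$ we get $\mu(K)\leq C\|u\|^2$.

Now consider
$$u_\e(x)=z_1\,\eta(2x)\,\Theta\Big(2-\frac{\log|z|}{\log\e}\Big)\in C_c^\infty(\Omega).$$
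Its second derivatives are bounded by $C+C(|z||\log\e|)^{-1}\mathbf 1_{\{\e^2<|z|<\e\}}$, so $\|u_\e\|$ stays bounded as $\e\to0$. On the other hand
$$\int_\Omega u_\e^2\,d\mu\geq c\int_\e^{1/8}\frac{dr}{r\log(1/r)}\to\infty.$$
Since $F(t)\geq\alpha_{4,2}t^2$, the second assertion follows.

Finally, suppose that Theorem \ref{reduction} held on $\Omega$ with $C_0=0$. Then \eqref{transfer} with $g=r^{-2}$ and $G=t^2$, together with Hardy's inequality, would give $\int_0^\infty\cp(\{\pm u\geq t\})\,d(t^2)\leq4\|u\|^2$. This implies $\int u^2d\mu\leq C\|u\|^2$, which fails for $u_\e$.
\end{proof}

\appendix
\section{Appendix}

Here $u,v\in C_c^\infty(\R^n)$. We recall that $\|u\|_p+[u]$ is an equivalent norm on $H^{\sigma,p}(\R^n)$.

\begin{lem}[Embeddings]
For every $D>0$,
\begin{gather}
\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(y)|^N}{|x-y|^{2n}}dxdy\leq C[u]^N,\label{gagliardo}\\
\|T_Du\|_p\leq CD^{1-N}[u]^N.\label{tail}
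\end{gather}
In particular $\|u\|_{BMO}\leq C[u]$.
\end{lem}

\begin{proof}
Let $N\leq q<\infty$. Since $N>\max\{n,p,2\}$, the space $H^{n/p,p}$ embeds into the Besov space $B^{n/q}_{q,N}$, which is described by first differences \cite[Chapter 6]{BL}. Removing the term $\|u\|_p$ by dilation, we obtain
$$\int_{\R^n}\frac{\|u(\cdot+h)-u\|_q^N}{|h|^{n+nN/q}}dh\leq C(n,p,q)[u]^N.$$
The case $q=N$ is \eqref{gagliardo}. The case $q=Np$ and Minkowski's inequality give \eqref{tail}, because $T_Du(x)\leq D^{1-N}\int|u(x+h)-u(x)|^N|h|^{-n-\sigma}dh$.
\end{proof}

\begin{lem}[Pointwise estimate]\label{pointwise}
There is a real number $c_*=c_*(n,p)$ such that
$$Av(x)=c_*\int_{\R^n}\frac{v(y)-v(x)}{|x-y|^{n+\sigma}}dy$$
whenever $v$ is constant near $x$. Consequently
\begin{equation}\label{decay}
|A\eta(x)|\leq C(1+|x|)^{-n-\sigma}.
\end{equation}
Moreover, if $\psi$ is smooth, $|\psi'|\leq b$ and $\psi$ is constant on $[u(x)-D,u(x)+D]$, then $|A(\psi(u))(x)|\leq Cb\,T_Du(x)$.
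\end{lem}

\begin{proof}
The convolution kernel of $A$ is a radial distribution, homogeneous of degree $-n-\sigma$. Away from the origin it therefore equals $c_*|y|^{-n-\sigma}$, with $c_*=0$ if $\sigma$ is an even integer. This proves the formula when $v$ vanishes near $x$. In general we apply it to $v-v(x)\eta((\cdot-x)/R)$ and let $R\to\infty$. The other two statements follow, since $A\eta$ is bounded and $\psi(u)$ is constant near $x$.
\end{proof}

The first estimate in the next lemma comes from Meyer's telescoping argument \cite{Meyer}. We use his theorem that an operator with symbol in $S^0_{1,1}$ is bounded on $H^{\sigma,p}(\R^n)$ for $\sigma>0$ and $1<p<\infty$, with norm controlled by finitely many seminorms of the symbol; see also \cite[Chapter 13, \S9]{Taylor}.

\begin{lem}[Chain rule]\label{chain}
There is an integer $k_0=k_0(n,p)\geq2$ with the following property. If $\psi$ is smooth, $|\psi^{(k)}|\leq bD^{1-k}$ for $1\leq k\leq k_0$, and $[u]\leq D$, then
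$$[\psi(u)]\leq Cb[u],\qquad\|A(\psi(u))-\psi'(u)Au\|_p\leq CbD^{-\frac12}[u]^{\frac32}.$$
\end{lem}

\begin{proof}
We may assume $b=D=1$, $\psi(0)=0$ and $u\neq0$. For $j\geq0$ let $S_j$ be the Fourier multiplier with symbol $\eta(2^{-j}\xi)$, and let $S_{-1}=0$. Then
$$\psi(u)=\sum_{j\geq0}a_j(S_j-S_{j-1})u,\qquad a_j=\int_0^1\psi'\big((1-t)S_{j-1}u+tS_ju\big)dt.$$
For $\gamma\neq0$ we have $\|\partial^\gamma S_ju\|_\infty\leq C_\gamma2^{j|\gamma|}\|u\|_{BMO}$. Hence $\|\partial^\gamma a_j\|_\infty\leq C_\gamma2^{j|\gamma|}$ for all $\gamma$, with constants independent of $u$ and $\psi$ when $|\gamma|<k_0$. For $k_0$ large, Meyer's theorem gives $[\psi(u)]\leq C([u]+\|u\|_p)$. We apply this to $u(R\,\cdot)$ and let $R\to\infty$ to obtain the first estimate.

For the second, put $h=[u]^{1/2}\leq1$. For $j\in\mathbb Z$ and $0\leq i\leq5$ let
$$g_j(t)=\Theta\Big(3-\Big|\frac th-j\Big|\Big)\big(\psi(t)-\psi(jh)-\psi'(jh)(t-jh)\big),\qquad\psi_i=\sum_{j\equiv i\ (\mathrm{mod}\ 6)}g_j.$$
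The terms of each sum live on disjoint intervals, and $|\psi_i^{(k)}|\leq Ch^{2-k}$ for $1\leq k\leq k_0$. Since $[u]\leq h$, the first estimate gives $[\psi_i(u)]\leq Ch[u]=Ch^3$.

Given $x$, choose $j$ with $|u(x)-jh|\leq h$, and let $i\equiv j\pmod 6$. The function $\psi(t)-\psi'(jh)t-\psi_i(t)$ has derivative bounded by $C$ and is constant on $[u(x)-h,u(x)+h]$. Also $|\psi'(jh)-\psi'(u(x))|\leq h$. So Lemma \ref{pointwise} gives
$$|A(\psi(u))-\psi'(u)Au|\leq h|Au|+\sum_{i=0}^5|A(\psi_i(u))|+CT_hu.$$
By \eqref{tail}, the $L^p$ norm of the right side is at most $C(h^3+h^{N+1})\leq Ch^3$.
\end{proof}

\begin{lem}[Cut-off estimate]\label{cutoff}
Let $B=B(x_0,R)$ and $\zeta=\eta((\cdot-x_0)/R)$. Then $[\zeta(v-v_B)]\leq C[v]$.
\end{lem}

\begin{proof}
By scaling we may take $B=B_1$. Write $v=v_1+v_2$ with $v_1=S_0v$. For $\gamma\neq0$ we have $\|\partial^\gamma v_1\|_\infty\leq C_\gamma\|v\|_{BMO}$, so $[\eta(v_1-(v_1)_B)]\leq C[v]$. Mikhlin's theorem gives $\|v_2\|_{H^{\sigma,p}}\leq C[v]$, and multiplication by $\eta$ is bounded on $H^{\sigma,p}$. Hence also $[\eta(v_2-(v_2)_B)]\leq C[v]$.
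\end{proof}

\end{document}
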